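\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\SAT}{SAT}
\DeclareMathOperator{\Var}{Var}

\title{Polarized random $k$-SAT:\\ arbitrary signs and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In polarized random $k$-SAT each clause tosses a fair coin to decide whether its variables are negated with probability $p$ or $1-p$. Larsson Danielsson and Markstr\"om conjectured, and Vorobyev proved, that the limiting threshold is the classical constant $\alpha_k$ for every $p$. We strengthen this in two directions.

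First, the lower bound needs no assumption on the signs. For $k\ge3$, if an adversary prescribes the signs on every $k$-set of variables and $(\alpha_k-\eps)n$ of these sets are then drawn at random, the formula is satisfiable with high probability. Second, we study the critical window of the polarized model. For $k\ge3$ its width is $\Theta(\sqrt n)$ for every $p$. The probability of satisfiability agrees asymptotically with the classical one throughout the window, for every $p$ when $k=2$ and for an explicit interval of $p$ when $k\ge3$.
\end{abstract}

\section{Introduction}
\subsection{Random $k$-SAT}
A classical random $k$-SAT formula has $m$ independent, uniformly random clauses of length $k$ on $n$ variables. For each $k\ge2$ there is a constant $\alpha_k\ge1$ such that, for every $\eps>0$, the formula is satisfiable with high probability (w.h.p.) if $m\le(\alpha_k-\eps)n$ and unsatisfiable w.h.p.\ if $m\ge(\alpha_k+\eps)n$. For $k=2$ the constant is $1$ \cite{CR}. Following Friedgut's sharp threshold theorem \cite{Fr} and the work of Ding, Sly and Sun \cite{DSS} on large $k$, Carenini \cite{Car} proved that $\alpha_k$ exists for all $k$; another proof is in \cite{O1}. Achlioptas and Vorobyev \cite{AV} then determined it, finding for instance $\alpha_3=4.26678\ldots$.

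The transition takes place in a window of $\Theta(n^{2/3})$ clauses for $k=2$ \cite{BBCKW}, and Ravelomanana \cite{Rav} has found the limiting probability inside that window. For $k\ge3$ the width is $\Theta(\sqrt n)$, the lower bound being due to Wilson \cite{W} and the upper bound to OpenAI \cite{O2,O3}.

\subsection{The satisfiability threshold for polarized $k$-SAT}
Larsson Danielsson and Markstr\"om \cite{LM} introduced a model with a polarization parameter $p\in[0,\frac12]$. It joins random monotone $k$-SAT, at $p=0$, to the classical model, at $p=\frac12$. Write $P_m(p)$ for its probability of satisfiability with $m$ clauses. Their main theorem states that
\begin{equation}\label{printed}
P_m(p)\ge P_m(p')-o(1)\qquad\text{for }p\le p'\le\tfrac12,
\end{equation}
and hence that polarization does not lower the threshold.

There is a difficulty with \eqref{printed}. In the arXiv version of \cite{LM} it is deduced from an \emph{upper} bound on the derivative of $P_m$ with respect to $b=\frac12-p$, and the two endpoints are interchanged when this bound is integrated. The argument really gives the reverse inequality, which is Lemma~\ref{reverse} below. We therefore do not use \eqref{printed}. In view of the reverse inequality, it amounts to saying that $P_m(p)$ is asymptotically independent of $p$, even inside the critical window.

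The closest earlier result is due to Vorobyev \cite{V}, who settled both conjectures of \cite{LM} without using \eqref{printed}: for $k\ge3$ the polarized model has a sharp threshold at $\alpha_k$. His theorem covers every model in which the signs in a clause are conditionally i.i.d.\ given a random bias of mean $\frac12$. It confines the transition to $o(n)$ clauses and makes no assertion about the probability inside that range. We remove the hypothesis on the signs from the lower bound, determine the width of the window, and prove \eqref{printed} in a range of cases.

\subsection{Definitions and notation}
Let $\LL$ be the set of $2n$ literals on $x_1,\dots,x_n$, and write $\bar\ell$ for the negation of $\ell$. A set of literals is \emph{consistent} if it contains no pair $\ell,\bar\ell$. A \emph{$j$-clause} is a consistent set of $j$ literals, read as their disjunction. Clauses have length $k$ unless we say otherwise, and there are $N=2^k\binom nk$ of them. A \emph{Poisson formula} with intensities $w$ contains, independently for each $C$, a Poisson number of copies of $C$ with mean $w(C)$.

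Throughout, $k$ is fixed and $n$ is large. The letters $c,c',c_1,\dots$ denote positive constants that depend only on the fixed parameters and may change from line to line.

\subsection{The polarized model and other clause distributions}
A \emph{weight} is a non-negative function $\pi$ on the clauses. For $Z\subseteq\LL$ put $\pi(Z)=\sum_{C\subseteq Z}\pi(C)$. Let each clause $C$ arrive in an independent Poisson process of rate $\pi(C)$. Let $F_s=F^\pi_s$ be the formula at time $s$, and $T=T_\pi$ the time at which it becomes unsatisfiable.

If $\pi$ is a probability distribution, the first $m$ arrivals form a formula $\Phi_m=\Phi^\pi_m$ of $m$ independent clauses. Let $H$ be the least $m$ with $\Phi_m\notin\SAT$. Then $\E[T\mid H]=H$, so $\Var H\le\Var T$.

Given $\lambda\in[0,1]$ and labels $\xi\in\{\pm1\}^{\LL}$, put
\begin{equation}\label{model}
\pi_{\lambda,\xi}(C)=\frac1{2N}\Big(\prod_{\ell\in C}(1+\lambda\xi_\ell)+\prod_{\ell\in C}(1-\lambda\xi_\ell)\Big).
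\end{equation}
The \emph{standard} labels are $+1$ on pure literals and $-1$ on negated ones. With these labels and $\lambda=1-2p$, \eqref{model} is the clause distribution of the polarized model, and we call it $\pi_\lambda$. Its Poisson version is satisfiable with probability
\[
Q_s(\lambda):=\Pr(F_s^{\pi_\lambda}\in\SAT).
\]
Note that $\lambda=0$ is the classical model and $\lambda=1$ the monotone one.

For $M\ge1$, call a weight \emph{$M$-admissible} if $\pi(C)\le Mn^{-k}$ for all $C$ and
\[
\pi(Z)\ge M^{-1}(|Z|/n)^k\quad\text{for all consistent $Z$ with }|Z|\ge2k.
\]
These weights form a convex set. All the $\pi_\lambda$ are $M$-admissible for one $M=M(k)$. Indeed, at least half the literals of $Z$ have the same sign, and every clause among those has weight at least $1/N$.

\subsection{Results and conjectures}
Our main theorem gives a condition for satisfiability in terms of expected degrees alone.

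\begin{thm}\label{main}
Fix $k\ge3$, $M\ge1$ and $\eps>0$. Let $\pi$ be any probability distribution on clauses with $\pi(C)\le Mn^{-k}$ for all $C$. Let $m\le Mn$, and let $d(\ell)$ be the expected number of occurrences of $\ell$ in $\Phi_m^\pi$. If
\[
\sqrt{d(x)\,d(\bar x)}\le\tfrac k2(\alpha_k-\eps)\qquad\text{for every variable }x,
\]
then $\Pr(\Phi^\pi_m\in\SAT)=1-O(1/n)$, uniformly in $\pi$ and $m$.
\end{thm}

The classical model has $d(\ell)=km/2n$, so the constant is optimal. Some bound on $\pi(C)$ is needed, since otherwise the formula could split into many pieces of bounded size. When the variables of a clause form a uniformly random $k$-set, the bound holds automatically and $d(x)+d(\bar x)=km/n$. This gives the following.

\begin{cor}
Fix $k\ge3$ and $\eps>0$. Prescribe for each $k$-set of variables an arbitrary sign pattern, or an arbitrary distribution on sign patterns. Draw $m$ uniformly random $k$-sets and sign them as prescribed, all independently. If $m\le(\alpha_k-\eps)n$, the formula is satisfiable w.h.p.

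If moreover each variable, given that it occurs in a clause, is negated with a fixed probability $\rho\in(0,1)$, then the same holds for $m\le(\alpha_k-\eps)n/\big(2\sqrt{\rho(1-\rho)}\big)$.
\end{cor}

Thus uniform signs minimize the threshold among all such rules. These include the polarized model, the models of \cite{V} and the biased model of \cite{biased}. We next turn to the window.

\begin{thm}\label{width}
Fix $k\ge3$. In the polarized model, uniformly in $p$,
\[
\Var H=\Theta(n)\qquad\text{and}\qquad\max_m\Pr(H=m)=O(n^{-1/2}).
\]
So for fixed $0<\eps<\frac12$, there are $\Theta(\sqrt n)$ values of $m$ with $\eps\le P_m(p)\le1-\eps$.
\end{thm}

\begin{thm}\label{inside}
Fix $k\ge3$ and $p$ with $\binom k2\alpha_k(1-2p)^4<1$. Then for some $c>0$,
\[
\sup_m\big|P_m(p)-P_m(\tfrac12)\big|=O(n^{-c}).
\]
\end{thm}

For $k=3$ this covers $0.24\le p\le\frac12$. For $k=2$ we obtain the whole range.

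\begin{thm}\label{two}
For $k=2$ we have $\sup_{p,m}|P_m(p)-P_m(\frac12)|\to0$.
\end{thm}

In particular polarized $2$-SAT has a window of width $\Theta(n^{2/3})$, as suggested in \cite{LM}, and its limiting profile is the one found in \cite{Rav}.

We have not been able to remove the restriction on $p$ in Theorem~\ref{inside}. Our proof hides the polarization in a block model, which requires that model to be below its detection threshold. The comparison in \cite{V} works for all $p$, but it loses the difference between the classical thresholds on $n$ and on $n/2$ variables, and we know of no adequate bound on that difference.

\begin{conj}
For every $k\ge3$ we have $\sup_{p,m}|P_m(p)-P_m(\frac12)|\to0$.
\end{conj}

\section{Proof of Theorems \ref{main} and \ref{width}}
Both theorems rest on the following proposition. It says that $T$ is concentrated, and that $\E T/n$ is continuous in the cut norm.

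\begin{prop}\label{key}
Let $k\ge3$, and let $\pi,\pi'$ be $M$-admissible. There is $c=c(k,M)$ such that:
\begin{enumerate}
\item $\Var T_\pi\le cn$;
\item if $|\pi(Z)-\pi'(Z)|\le\eta$ for all consistent $Z$, then $|\E T_\pi-\E T_{\pi'}|\le c\eta^{1/3}n+o(1)$.
\end{enumerate}
\end{prop}

\subsection{Spine variables and the Russo--Margulis formula}
For a set $S$ of assignments, let $S\wedge F$ consist of those that satisfy $F$. We say that $F$ \emph{kills} $S$ if $S\ne\emptyset$ and $S\wedge F=\emptyset$. Let $Z(S)$ be the set of literals that are false throughout $S$, with the convention $Z(\emptyset)=\emptyset$. Put $\delta(S)=|Z(S)|/n$, the proportion of spine variables. We apply these notions to a formula through its set of solutions.

As in \cite{biased,LM}, a clause $C$ kills $S$ if and only if $C\subseteq Z(S)$. So for a Poisson formula $F$ with intensities $w$, the Russo--Margulis formula reads
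\begin{equation}\label{RM}
\frac{\partial}{\partial w(C)}\Pr(S\wedge F\ne\emptyset)=-\Pr\big(C\subseteq Z(S\wedge F)\big).
\end{equation}
We compare models by integrating \eqref{RM} along a segment, as in the interpolation method of \cite{BGT}. For an $M$-admissible weight and every $S$, we have
\begin{equation}\label{hazard}
\int_0^\infty\E\,\pi\big(Z(S\wedge F_s)\big)\,ds\le1,\qquad
\delta(S)^k\le M\pi(Z(S))+(2k/n)^k.
\end{equation}
The first inequality follows from \eqref{RM} and the second from admissibility. Each assignment is violated at rate at least $1/M$, so
\begin{equation}\label{tail}
\Pr(T>s)\le2^ne^{-s/M},\qquad \Pr(H>m)\le2^ne^{-m/M},
\end{equation}
the latter when $\pi$ is a probability distribution.

\subsection{Proof of Proposition \ref{key}}
We follow the strategy used for uniform signs in \cite{O2,O3}: an Efron--Stein bound, with independent tests at the variables of a pivotal clause. The replacement of short clauses by full ones goes back to \cite{Fr} and was developed in \cite{Car}. The point here is that no symmetry of $\pi$ is needed.

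Fix an $M$-admissible $\pi$ and put $\gamma=k/(k-1)$. Let $B_u$ be an independent Poisson formula in which every $(k-1)$-clause has intensity $uM^2n^{1-k}$. Define
\[
q(S)=\Pr(B_1\text{ kills }S),\qquad L(S)=\int_0^{Mn}\Pr(S\wedge F_s\ne\emptyset)\,ds.
\]
We need three lemmas, whose proofs are in Section~\ref{lemmas}.

\begin{lemma}\label{pin}
Let $J\ne\emptyset$ be consistent, let $S_J$ be the set of assignments making all of $J$ false, and put $G_s=S_J\wedge F_s$. For $s\le Mn$,
\[
\Pr\big(J\subseteq Z(F_s)\mid G_s\big)\le q(G_s)^{|J|}.
\]
\end{lemma}

\begin{lemma}\label{potential}
For every $S$ we have $\int_0^{Mn}\E\,q(S\wedge F_s)^\gamma\,ds\le c$.
\end{lemma}

\begin{lemma}\label{life}
For every $S$ we have $q(S)^\gamma L(S)\le c$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{tail} we may replace $T$ with $\tau=\min(T,Mn)$. Let $\tau_{C,t}$ be the value of $\tau$ after an extra copy of $C$ is inserted at time $t$. The Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} gives
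\[
\Var\tau\le\int_0^{Mn}\sum_C\pi(C)\,\E(\tau-\tau_{C,t})^2\,dt.
\]
We have $\tau_{C,t}\le s<\tau$ exactly when $t\le s<Mn$ and $C\subseteq Z(F_s)$. Therefore
\[
(\tau-\tau_{C,t})^2=2\int_t^{Mn}\mathbf 1\{C\subseteq Z(F_s)\}\,(\tau-s)\,ds.
\]
Take $J=C$ in Lemma~\ref{pin}. On the event $C\subseteq Z(F_s)$ the solution set of $F_s$ is $G_s$, so $\E[\tau-s\mid F_s]\le L(G_s)$. Hence
\[
\E(\tau-\tau_{C,t})^2\le2\int_0^{Mn}\E\big[q(G_s)^kL(G_s)\big]ds
\le c\int_0^{Mn}\E\,q(G_s)^{k-\gamma}\,ds\le c'.
\]
Here we used Lemma~\ref{life}, then Lemma~\ref{potential} and the fact that $k-\gamma\ge\gamma$ for $k\ge3$. Since $\sum_C\pi(C)\le2M$, part 1 follows.

Next apply Lemmas \ref{pin} and \ref{potential} to every consistent pair $J$. Since $\gamma\le2$ and $|Z|^2\le2|Z|(|Z|-1)+1$, we get
\begin{equation}\label{square}
\int_0^{Mn}\E\,\delta(F_s)^2\,ds\le c.
\end{equation}
For consistent $Z$ with $|Z|=\delta n$, the hypothesis of part 2 gives
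\[
|\pi(Z)-\pi'(Z)|\le\min(\eta,M\delta^3)\le M\eta^{1/3}\delta^2.
\]
All weights on the segment from $\pi$ to $\pi'$ are $M$-admissible. By \eqref{RM} and \eqref{square}, the derivative of $\E\tau=\int_0^{Mn}\Pr(F_s\in\SAT)\,ds$ along this segment has absolute value at most
\[
M\eta^{1/3}\int_0^{Mn}s\,\E\,\delta(F_s)^2\,ds\le c\eta^{1/3}n.\qedhere
\]
\end{proof}

\subsection{Deduction of the theorems}
To prove Theorem~\ref{main} we approximate the weight by a step function, split the resulting formula into unbalanced monotone formulas, and compare each of those with two classical formulas of unequal sizes. The next two lemmas supply the first and last steps.

Given a partition of the variables, a \emph{class} is the set of all pure literals on one part, or the set of all negated literals on one part.

\begin{lemma}\label{steps}
Let $\mu$ be a weight with $1/K\le n^k\mu(C)\le K$ for all $C$, and put $D(\ell)=n\sum_{C\ni\ell}\mu(C)$. Fix $0<\eta<1$. For large $n$ there are a partition of the variables into parts of size $\Omega_{k,K,\eta}(n)$ and a symmetric function $W:\LL^k\to[\frac1{2K},K]$, constant on products of classes, with the following properties. Here $c=c(k,K)$.
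\begin{enumerate}
\item The weight $\mu'(C)=n^{-k}W(C)$ satisfies $|\mu(Z)-\mu'(Z)|\le c\eta$ for all consistent $Z$.
\item For a class $A$ and $\ell\in A$ put $D_A=\frac{n^{1-k}}{(k-1)!}\sum_{\ell_2,\dots,\ell_k}W(\ell,\ell_2,\dots,\ell_k)$. Every part contains a variable $x$ such that $|D_A-D(\ell)|\le c\eta$ for both $\ell\in\{x,\bar x\}$, where $A$ is the class of $\ell$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{unbalanced}
Fix $K$ and $\eps>0$, and let $d_+,d_-\in[1/K,K]$ satisfy $\sqrt{d_+d_-}\le\frac k2(\alpha_k-\eps)$. Consider the Poisson formula with intensity $(k-1)!\,d_+n^{1-k}$ on all-pure clauses, $(k-1)!\,d_-n^{1-k}$ on all-negated clauses, and zero elsewhere. It is satisfiable w.h.p., uniformly in $d_\pm$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
For a small fixed $\theta>0$ put $\mu(C)=(m/n+\theta)\pi(C)+\theta/N$. We can couple $F_n^\mu$ so that it contains $\Phi_m^\pi$, except with exponentially small probability. So it suffices to show that $\Pr(T_\mu\le n)=O(1/n)$.

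The degrees $d(\ell)$ are bounded and $D(\ell)=d(\ell)+O(\theta)$. Choose $\theta$ so that $\sqrt{D(x)D(\bar x)}\le\frac k2(\alpha_k-\eps/2)$ for all $x$. Then choose $\kappa>0$ with
\[
(1+\kappa)^2(\alpha_k-\eps/3)\le\alpha_k-\eps/4.
\]
Apply Lemma~\ref{steps} to $\mu$. Both $\mu$ and $\mu'$ are $M'$-admissible for some $M'$ that does not depend on $\eta$. If $\eta$ is small, the two classes $A,A'$ on each part satisfy $\sqrt{D_AD_{A'}}\le\frac k2(\alpha_k-\eps/3)$.

Let $Z$ be consistent and write $z_A=|Z\cap A|$. By the inequality $y_1\cdots y_k\le\frac1k\sum_i y_i^k$ and the symmetry of $W$,
\[
n\mu'(Z)\le\frac{n^{1-k}}{k!}\sum_{A_1,\dots,A_k}W(A_1,\dots,A_k)\prod_i|A_i|\prod_i\frac{z_{A_i}}{|A_i|}
\le\sum_A\frac{D_A}{k}|A|^{1-k}z_A^k.
\]
Define a weight $\nu$ by $n\nu(C)=(k-1)!\,D_A|A|^{1-k}$ if $C$ lies in a single class $A$, and $\nu(C)=0$ otherwise. Since $z^k\le(1+\kappa)k!\binom zk+O_{k,\kappa}(1)$ for integers $z\ge0$, we obtain
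\[
n\mu'(Z)\le(1+\kappa)\,n\nu(Z)+O(n^{1-k}).
\]
Integrating \eqref{RM} along a segment now gives
\[
\Pr\big(F^{\mu'}_{(1+\kappa)n}\in\SAT\big)\ge\Pr\big(F^{\nu}_{(1+\kappa)^2n}\in\SAT\big)-O(n^{1-k}).
\]
The formula on the right is a disjoint union of boundedly many formulas, one on each part. Each is satisfiable w.h.p.\ by Lemma~\ref{unbalanced}. Hence $\E T_{\mu'}\ge(1+\kappa-o(1))n$.

If $\eta$ is small enough, part 2 of Proposition~\ref{key} gives $\E T_\mu\ge(1+\kappa/2)n$. Part 1 and Chebyshev's inequality complete the proof.
\end{proof}

For Theorem~\ref{width} we also need a form of Wilson's bound \cite{W}, of which we include a short proof.

\begin{lemma}\label{wilson}
Let $k\ge2$. Uniformly in $p$, we have $P_m(p)=1-O(1/n)$ for $m\le n/10$, and $P_{m-1}(p)-P_m(p)\le cn^{-1/2}$ for all $m\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{width}]
Proposition~\ref{key} gives $\Var H\le\Var T=O(n)$. By Lemma~\ref{wilson} every atom of $H$ has mass $O(n^{-1/2})$, which forces $\Var H=\Omega(n)$. The last assertion follows from Chebyshev's inequality and the bound on the atoms.
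\end{proof}

\subsection{Proofs of lemmas}\label{lemmas}
\begin{proof}[Proof of Lemma \ref{pin}]
A clause containing $\bar\ell$ for some $\ell\in J$ is satisfied throughout $S_J$, so $G_s$ is determined by the remaining clauses. For $\ell\in J$, take the clauses of $F_s$ that contain $\bar\ell$ but no $\bar\ell'$ with $\ell'\in J\setminus\{\ell\}$. Delete $\bar\ell$ from each, and call the result $X_\ell$. The $X_\ell$ are independent of each other and of $G_s$. Each is a Poisson formula whose intensities are at most those of $B_1$.

Suppose $J\subseteq Z(F_s)$, so that $G_s\ne\emptyset$. If some assignment in $G_s$ satisfied $X_\ell$, we could change it to make $\ell$ true. Only clauses containing $\bar\ell$ would be at risk, and each of these remains satisfied, either through $X_\ell$ or by another $\bar\ell'$. This contradicts $\ell\in Z(F_s)$. So every $X_\ell$ kills $G_s$, which has conditional probability at most $q(G_s)^{|J|}$.
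\end{proof}

\begin{proof}[Proof of Lemma \ref{potential}]
By \eqref{RM}, $q(S')\le M^2\int_0^1\E\,\delta(S'\wedge B_u)^{k-1}du$ for every $S'$. Jensen's inequality gives
\[
\E\,q(S\wedge F_s)^\gamma\le M^{2\gamma}\int_0^1\E\,\delta(S\wedge B_u\wedge F_s)^k\,du.
\]
Condition on $B_u$ and apply \eqref{hazard} to the set $S\wedge B_u$. The integral over $s\le Mn$ is then at most $M^{2\gamma}\big(M+Mn(2k/n)^k\big)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{life}]
We may assume $q=q(S)>0$. For $0<t\le Mn$ put $h(u)=\Pr(S\wedge B_{1-u}\wedge F_{ut}\ne\emptyset)$. By \eqref{RM},
\[
h'(u)\le\E\big[M^2\delta^{k-1}-t\pi(Z)\big],
\]
where $Z$ and $\delta$ refer to $S\wedge B_{1-u}\wedge F_{ut}$. By admissibility the bracket is positive only if $\delta<M^3/t$ or $\delta<2k/n\le2kM/t$. Thus $h'\le c_1t^{1-k}$, and $F_t$ kills $S$ with probability at least $q-c_1t^{1-k}$.

Take $t=(2c_1/q)^{1/(k-1)}$. If $t\le Mn$, the clauses arriving in successive intervals of length $t$ kill $S$ independently with probability at least $q/2$, so $L(S)\le2t/q$. Otherwise $L(S)\le Mn\le2t/q$ trivially. Finally, $2t/q=cq^{-\gamma}$.
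\end{proof}

\begin{proof}[Proof of Lemma \ref{steps}]
This is the weak regularity argument of Frieze and Kannan \cite{FK}. Define $W_0$ on $\LL^k$ to be $n^k\mu(C)$ on tuples that list a clause $C$, and zero on other tuples. For a given partition, let $\overline W$ be obtained by averaging $W_0$ over products of classes.

Begin with a partition into boundedly many parts, on each of which $D(x)$ and $D(\bar x)$ vary by at most $\eta$. Suppose some $Z$ has $|\sum_{Z^k}(W_0-\overline W)|>\eta(2n)^k$. Split every part according to whether $x\in Z$ and whether $\bar x\in Z$. This raises the mean square of $\overline W$ by at least $\eta^2$. So after at most $K^2/\eta^2$ steps no such $Z$ remains, and the number $r$ of parts is bounded.

Parts of size less than $\eta n/r$ contain at most $\eta n$ variables in total. Move these variables into one of the other parts. Let $W$ take, on each product of the new classes, the value that $\overline W$ took on the corresponding product of large classes. Most tuples in such a product list clauses, so $W\ge\frac1{2K}$.

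Now $W=\overline W$ on tuples avoiding the moved variables, and only $O(n^{k-1})$ tuples repeat a variable. This gives property 1. With $\overline W$ in place of $W$, the quantity $D_A$ would be the average of $D$ over the original class. This gives property 2.
\end{proof}

The next proof, and Section~\ref{sec:inside}, use an observation of Vorobyev \cite[Lemma 4]{V}. Label the literals by $\pm1$, and consider a Poisson formula in which the intensity of a clause depends only on its multiset of labels. Let $F$ be the part that avoids a variable $x$. Take the clauses containing a given literal on $x$, and delete that literal from them. The conditional probability, given $F$, that the shortened clauses kill $F$ depends on the literal only through its label $a$. Call it $q_a$. The two literals on $x$ occur in disjoint families of clauses. So if their labels are $a$ and $b$, the whole formula is satisfiable with probability
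\begin{equation}\label{product}
\Pr(F\in\SAT)-\E[q_aq_b].
\end{equation}

\begin{proof}[Proof of Lemma \ref{unbalanced}]
We use \eqref{product} while changing the number of variables. Give intensity $(k-1)!\,d_\pm n^{1-k}$ to clauses whose labels are all $\pm1$, and zero to the others. Choose $t>0$ with $t^{2(k-1)}=d_-/d_+$. For $0\le u\le1$, let the numbers of variables with labels $(+,-)$, $(+,+)$ and $(-,-)$ be independent Poisson variables with means
\[
(1-u)n,\qquad utn/2,\qquad un/(2t).
\]
Let $h(u)$ be the probability of satisfiability. Differentiating in a Poisson mean amounts to adding one variable, so by \eqref{product},
\[
h'(u)=n\,\E\Big[q_+q_--\frac t2q_+^2-\frac1{2t}q_-^2\Big]\le0.
\]

At $u=1$ we have two classical formulas on disjoint sets of $\Theta(n)$ variables. W.h.p.\ their clause densities are $\frac2kt^{k-1}d_++o(1)$ and $\frac2kt^{1-k}d_-+o(1)$. Both equal $\frac2k\sqrt{d_+d_-}+o(1)$, so $h(0)\ge h(1)=1-o(1)$.

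At $u=0$, with probability bounded away from zero there are at least $n$ variables. In that case the first $n$ of them carry the formula of the lemma. Its probability of being unsatisfiable is therefore $O(1-h(0))=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wilson}]
A formula is satisfiable if its clauses can be matched to distinct variables occurring in them. If they cannot, Hall's theorem gives $j+1$ clauses on $j$ variables for some $j$. For $m\le n/10$ this has probability at most
\[
\sum_j\binom nj\binom m{j+1}\Big(\frac jn\Big)^{2j+2}\le\sum_j\frac jn\Big(\frac{e^2}{10}\Big)^j=O(1/n).
\]
The case $m>2Mn$ follows from \eqref{tail}, so let $n/10<m\le2Mn$.

Let $I$ count the clauses of $\Phi_m$ that share no variable with another clause. Then $\E I\ge cn$. Let $U$ count the variables not occurring in $\Phi_{m-1}$, and put $Y=m\binom Uk/\binom nk$. The clauses are exchangeable, and an isolated clause does not affect satisfiability. Hence
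\[
\E I=\E Y,\qquad\E\big[I\,\mathbf 1_{\Phi_m\in\SAT}\big]=\E\big[Y\,\mathbf 1_{\Phi_{m-1}\in\SAT}\big].
\]
It follows that $(P_{m-1}-P_m)\,\E I\le\sqrt{\Var I}+\sqrt{\Var Y}$. Changing one clause changes $I$ and $Y$ by $O(1)$, so both variances are $O(n)$ by the Efron--Stein inequality.
\end{proof}

\section{Proof of Theorem \ref{inside}}\label{sec:inside}
The proposition and lemmas of this section hold for all $k\ge2$. The main step is a comparison of the Poisson models.

\begin{prop}\label{quiet}
Fix $\alpha\ge1$ and $\lambda$ with $\beta:=\binom k2\alpha\lambda^4<1$. There is $c>0$ such that $Q_s(\lambda)\ge Q_s(0)-O(n^{-c})$, uniformly for $n/10\le s\le\alpha n$.
\end{prop}

The opposite inequality is what the derivative estimate of \cite{LM} yields.

\begin{lemma}\label{reverse}
Uniformly in $m$ and $p\le p'\le\frac12$, we have $P_m(p)\le P_m(p')+O(n^{-1/4})$.
\end{lemma}

For $k\ge3$ the Poisson fluctuations are as large as the window, so returning to a fixed number of clauses takes an argument.

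\begin{lemma}\label{depois}
Fix $\alpha$. Uniformly in $p$ and $n/10\le m\le\alpha n$,
\[
\big(P_m(\tfrac12)-P_m(p)\big)^2\le c\,\big(Q_m(0)-Q_m(1-2p)\big)_++cn^{-1/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{inside}]
Choose $\alpha>\alpha_k$ with $\binom k2\alpha(1-2p)^4<1$. For $n/10\le m\le\alpha n$, combine Proposition~\ref{quiet} with Lemma~\ref{depois}. For smaller $m$ use Lemma~\ref{wilson}. For larger $m$ we have $P_m(\frac12)=O(1/n)$ by Theorem~\ref{width} and Chebyshev's inequality, and Lemma~\ref{reverse} then bounds $P_m(p)$.
\end{proof}

\subsection{Proof of Proposition \ref{quiet}}
We first pass to independent labels, which turns the formula into a block model on the literals. We then expand around the classical model. Terms of low order are small because a few extra clauses rarely affect satisfiability. Terms of high order are controlled by a second moment calculation of the kind used for block models in \cite{MNS}.

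\medskip\noindent\emph{Independent labels.}
Let $Q_s(\lambda,\xi)$ be the probability of satisfiability at time $s$ for the weight \eqref{model}. Starting from the standard labels, give one variable at a time two independent uniform labels. In \eqref{product} this replaces $q_+q_-$ by $\frac14(q_++q_-)^2$, which is at least as large. Hence
\begin{equation}\label{indep}
Q_s(\lambda)\ge\E_\xi\,Q_s(\lambda,\xi),
\end{equation}
where from now on $\xi$ is uniform on $\{\pm1\}^{\LL}$.

\medskip\noindent\emph{The expansion.}
Put $w=s/N$. The intensity of $C$ is $w(1+\phi_\xi(C))$, where
\[
\phi_\xi(C)=\sum_{\emptyset\ne I\subseteq C,\ |I|\text{ even}}\lambda^{|I|}\prod_{\ell\in I}\xi_\ell.
\]
Let $F$ be the classical Poisson formula with intensities $w$. For $\mathbf C=(C_1,\dots,C_j)$ put
\[
\Delta(\mathbf C)=\sum_{I\subseteq\{1,\dots,j\}}(-1)^{j-|I|}\,\Pr\Big(F\wedge\bigwedge_{i\in I}C_i\in\SAT\Big).
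\]
The probability of satisfiability is an entire function of the intensities, and these are its partial derivatives. Taylor's formula gives
\[
Q_s(\lambda,\xi)-Q_s(0)=\sum_{j\ge1}t_j(\xi),\qquad
t_j(\xi)=\frac{w^j}{j!}\sum_{\mathbf C}\Delta(\mathbf C)\prod_{i=1}^j\phi_\xi(C_i).
\]
Parseval's identity for Poisson processes \cite[Chapter 18]{LP} gives
\begin{equation}\label{parseval}
\sum_{j\ge0}\frac{w^j}{j!}\sum_{\mathbf C}\Delta(\mathbf C)^2=\Pr(F\in\SAT)\le1.
\end{equation}

Below, $\sum^*$ means that each $C_i$ ranges over all $k$-subsets of $\LL$, consistent or not. For a bounded symmetric function $h$ on $\LL^k$ and independent uniform literals $\ell_i$,
\begin{equation}\label{iid}
w\sum\nolimits_C^*h(C)=s\,\E h(\ell_1,\dots,\ell_k)+O(1).
\end{equation}
Write $g(x)=\sum_{i\ge1}\binom k{2i}x^{2i}$, and let $u$ be the average of the $2n$ labels $\xi_\ell$.

\medskip\noindent\emph{Terms of low order.}
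Let $1\le j\le\log n$, and put $a(\mathbf C)=\E_\xi\prod_i\phi_\xi(C_i)$. This is non-negative, since every product of labels has mean $0$ or $1$. By \eqref{iid} and the bound $\E(nu^2)^j\le c^jj!$,
\begin{equation}\label{mass}
\frac{w^j}{j!}\sum\nolimits^*_{\mathbf C}a(\mathbf C)=\frac1{j!}\E\big(sg(\lambda u)+O(1)\big)^j\le c_1^j.
\end{equation}
The function $a$ is invariant under all permutations of $\LL$. So the tuples whose union is inconsistent carry a proportion at most $\binom{kj}2/(2n-1)$ of this sum. For them we use $|\Delta|\le2^j$.

Suppose instead that the union is a consistent set $\{\ell_1,\dots,\ell_b\}$, where $b\le kj$. The alternating sum of indicators behind $\Delta(\mathbf C)$ vanishes unless the unit clauses $\ell_1,\dots,\ell_b$ kill $F$. Let $S_i$ be the set of assignments making $\ell_1,\dots,\ell_i$ true. By the symmetry of the classical model,
\[
|\Delta(\mathbf C)|\le2^j\sum_{i<b}\Pr\big(\ell_{i+1}\in Z(S_i\wedge F)\big)\le2^j\sum_{i<b}\E\,\delta(S_i\wedge F).
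\]
The mean of a $[0,1]$-valued function of a Poisson($s$) variable has derivative at most $s^{-1/2}$ in absolute value. So \eqref{RM} gives $\E\,\pi_0(Z(S_i\wedge F))\le s^{-1/2}$. By \eqref{hazard} and Jensen's inequality, $\E\,\delta(S_i\wedge F)\le cn^{-1/(2k)}$. Together with \eqref{mass}, this shows that
\begin{equation}\label{low}
|\E_\xi\,t_j(\xi)|\le c_2^j\,n^{-1/(2k)}\qquad(1\le j\le\log n).
\end{equation}

\medskip\noindent\emph{Terms of high order.}
Let $\mathcal B$ be the event $|u|\le\eta$, for a small fixed $\eta>0$, and put
\[
b_j=\frac{w^j}{j!}\sum\nolimits^*_{\mathbf C}\Big(\E_\xi\Big[\mathbf 1_{\mathcal B}\prod_i\phi_\xi(C_i)\Big]\Big)^2.
\]
We claim that $\sum_jr^jb_j=O(1)$ for some fixed $r>1$. Let $\xi'$ be an independent copy of $\xi$, with average $v$, and let $\rho$ be the average of $\xi_\ell\xi'_\ell$. Then
\[
\sum_{j\ge0}r^jb_j=\E\big[\mathbf 1\{|u|,|v|\le\eta\}\,e^{rX}\big],\qquad X=w\sum\nolimits_C^*\phi_\xi(C)\phi_{\xi'}(C).
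\]
By \eqref{iid}, with $I,I'$ ranging over the non-empty even subsets of $\{1,\dots,k\}$,
\[
X=s\sum_{I,I'}\lambda^{|I|+|I'|}\rho^{|I\cap I'|}u^{|I\setminus I'|}v^{|I'\setminus I|}+O(1).
\]
The terms with $I=I'$ sum to $sg(\lambda^2\rho)$. Every other monomial has degree at least three and contains $u$ or $v$. So when $|u|,|v|\le\eta$,
\[
X\le\alpha n\,g(\lambda^2\rho)+c_3\eta n(\rho^2+u^2+v^2)+O(1).
\]

Define
\[
Y(x)=n\big((1+x)\log(1+x)+(1-x)\log(1-x)\big)=n\sum_{i\ge1}\frac{x^{2i}}{i(2i-1)}.
\]
Each of $\rho,u,v$ is an average of $2n$ independent signs. By Chernoff's bound, each of $Y(\rho),Y(u),Y(v)$ exceeds $y$ with probability at most $2e^{-y}$. Since $\alpha\ge1$,
\[
\alpha\binom k{2i}\lambda^{4i}\le\alpha\Big(\frac\beta\alpha\Big)^i\frac{2^i}{(2i)!}\le\frac{\beta}{i(2i-1)}.
\]
Thus $X\le\beta Y(\rho)+c_3\eta\big(Y(\rho)+Y(u)+Y(v)\big)+O(1)$. Choose $\eta$ and $r>1$ with $r(\beta+3c_3\eta)<1$. H\"older's inequality then proves the claim.

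By the claim, \eqref{parseval} and the Cauchy--Schwarz inequality,
\begin{equation}\label{high}
\Big|\E_\xi\Big[\mathbf 1_{\mathcal B}\sum_{j>J}t_j(\xi)\Big]\Big|\le\Big(\sum_{j>J}b_j\Big)^{1/2}=O(r^{-J/2}).
\end{equation}

Take $J=\lfloor c_4\log n\rfloor$, with $c_4\le1$ so small that the bounds \eqref{low} for $j\le J$ sum to $O(n^{-1/(4k)})$. The complement of $\mathcal B$ has probability at most $2e^{-\eta^2n}$, and $|t_j|\le(cn)^j$. So it contributes an exponentially small amount both to $\E_\xi[Q_s(\lambda,\xi)-Q_s(0)]$ and to $\sum_{j\le J}\E_\xi t_j$. The proposition now follows from \eqref{indep}, \eqref{low} and \eqref{high}.\qed

\subsection{Proofs of lemmas}
\begin{proof}[Proof of Lemma \ref{reverse}]
By \eqref{tail} we may assume $1\le m\le2Mn$. Let $Z$ be consistent, with $z=|Z|$ and with standard labels summing to $y$. Then
\[
k!\,N\pi_\lambda(Z)=\tfrac12\big((z+\lambda y)^k+(z-\lambda y)^k\big)-e(\lambda),
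\]
where $e$ collects the tuples with a repeated literal and satisfies $|e'|\le cz^{k-1}$. The first term is non-decreasing in $\lambda$. Hence
\[
\frac{\partial P_m}{\partial\lambda}=-m\,\E\Big[\frac{\partial\pi_\lambda}{\partial\lambda}\big(Z(\Phi_{m-1})\big)\Big]\le c\,\E\,\delta(\Phi_{m-1})^{k-1}.
\]
Also $\E\,\pi_\lambda(Z(\Phi_{m-1}))=P_{m-1}-P_m$. By \eqref{hazard} and Lemma~\ref{wilson}, $\E\,\delta(\Phi_{m-1})^k\le cn^{-1/2}$. Jensen's inequality bounds the derivative above by $cn^{-(k-1)/(2k)}\le cn^{-1/4}$. Integrate, recalling that $\lambda=1-2p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{depois}]
Put $f(j)=P_j(\frac12)-P_j(p)$. By Lemma~\ref{reverse}, $f\ge-cn^{-1/4}$ everywhere, so we may assume $\eta:=f(m)>0$. By Lemma~\ref{wilson} and the monotonicity of $P_j(p)$ in $j$, we have $f(m+i)\ge\eta/2$ for $0\le i\le c'\eta\sqrt n$. A Poisson($m$) variable $X$ takes each of these values $m+i$ with probability $\Omega(n^{-1/2})$. Therefore
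\[
Q_m(0)-Q_m(1-2p)=\E f(X)\ge c_1\eta^2-cn^{-1/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{two}}
Let $k=2$. Since $\alpha_2=1$, Proposition~\ref{quiet} covers the window for every fixed $\lambda<1$. To reach the monotone model it is enough to bound the derivative in $\lambda$ by a constant.

\begin{prop}\label{derivative}
For every $A$ there is $c_A$ such that $\frac{\partial}{\partial\lambda}Q_s(\lambda)\ge-c_A$ whenever $0<\lambda<1$ and $|s-n|\le An^{2/3}$.
\end{prop}

Fix $A$, and put $w=s/N$. Let $F$ be the part of $F_s^{\pi_\lambda}$ on the first $n-1$ variables. A clause $\{a,b\}$ gives the implications $\bar a\to b$ and $\bar b\to a$. Let $R(a)$ be the set of literals reachable from $a$ in $F$, including $a$. By contraposition, $R(a)$ contains the negation of a member of $R(b)$ if and only if $\bar b\in R(a)$.

A consistent set closed under implication satisfies every clause that it touches. So if $F$ is satisfiable, a set $X$ of unit clauses kills $F$ if and only if $\bar b\in R(a)$ for some $a,b\in X$, possibly equal. In particular, $Z(F)$ then consists of the literals $a$ with $R(a)$ inconsistent. Define
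\[
\chi(F)=\frac1{n^2}\sum_{a:\ R(a)\text{ consistent}}|R(a)|,\qquad
\zeta(F)=\frac1{n^2}\#\{(a,b):R(a)\cup R(b)\text{ inconsistent}\}.
\]
Then $\delta(F)+\chi(F)\le c\,\zeta(F)$, and $\zeta$ can only increase when clauses or variables are added.

\begin{lemma}\label{reach}
Uniformly in $\lambda$ and $|s-n|\le An^{2/3}$, we have $\E[\chi(F)\zeta(F)]=O(1/n)$.
\end{lemma}

\begin{proof}
As in \cite{BBCKW}, we compare $R(a)$ with a component of a random graph. Explore $R(a)$ using a queue, processing a literal $\ell$ by exposing the clauses that contain $\bar\ell$. The two clauses joining $\bar\ell$ to an unreached variable have total intensity $2w$, whatever $\lambda$ is. So, until an inconsistency appears, we are exploring the component $\mathcal C$ of a vertex in $G(n-1,1-e^{-2w})$. In particular $|R(a)|=|\mathcal C|$ if $R(a)$ is consistent.

The edge probability is $(1+O(n^{-1/3}))/n$. In this range the following moment bounds are standard (see \cite{JL}):
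\begin{equation}\label{moments}
\E|\mathcal C|^j=O\big(n^{(2j-1)/3}\big),\qquad j=1,2,3.
\end{equation}

Let $Y_t$ be the queue length after $t$ steps of the graph exploration, so $Y_0=1$ and $Y_{|\mathcal C|}=0$. Processing $\ell$ creates the first inconsistency only through a clause $\{\bar\ell,\bar\ell'\}$ with $\ell'$ in the queue, or through both clauses to one unreached variable. At step $t$ this has conditional probability at most $cY_{t-1}/n$.

The conditional mean of $Y_{t-1}-Y_t$ is at most $c(n^{-1/3}+r_t/n)$, where $r_t\le|\mathcal C|$ vertices have been reached so far. Summation by parts and \eqref{moments} give
\[
\E\sum_{t=1}^{|\mathcal C|}Y_{t-1}=\E\sum_{t=1}^{|\mathcal C|}t\,(Y_{t-1}-Y_t)
\le c\,\E\Big[|\mathcal C|^2\Big(n^{-1/3}+\frac{|\mathcal C|}n\Big)\Big]=O(n^{2/3}).
\]
Thus $R(a)$ is inconsistent with probability $O(n^{-1/3})$. Also $\E\chi=O(n^{-2/3})$ by \eqref{moments}. It follows that $\E\zeta=O(n^{-1/3})$.

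Now condition on $R(a)=R$, where $R$ is consistent. The subformula $F'$ on the variables not occurring in $R$ is independent of this event. A path starting on those variables cannot reach the negation of a member of $R$, and if it enters $R$ it stays there. So $\zeta(F)\le\zeta(F')+c|R|/n$, while $\E\zeta(F')=O(n^{-1/3})$ by monotonicity. Summing over $a$ and using \eqref{moments},
\[
\E[\chi\zeta]\le\frac cn\,\E\Big[|\mathcal C|\Big(n^{-1/3}+\frac{|\mathcal C|}n\Big)\Big]=O(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{derivative}]
Give each variable its own parameter $\lambda_i$. Let a clause $\{a,b\}$ on $x_i,x_j$ have intensity $w(1+\lambda_i\lambda_j\xi_a\xi_b)$, with standard labels $\xi$. By symmetry, the derivative we want is $n$ times the partial derivative in $u=\lambda_n$, taken where all parameters equal $\lambda$.

Given $F$, let $r(u)$ be the probability that $F$ is killed by Poisson unit clauses with intensities $w(1+u\lambda\xi_a)$. As in \eqref{product},
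\begin{equation}\label{deriv}
\frac{\partial Q_s}{\partial\lambda}=-n\,\E\Big[\frac{d}{du}\,r(u)r(-u)\Big]_{u=\lambda}.
\end{equation}
If $F$ is unsatisfiable then $r=0$. Otherwise, write $\sigma_0+u\sigma_1$ for the total intensity of the unit clauses in $Z(F)$, and $\kappa(u)$ for the probability that the other unit clauses kill $F$. Then $r=r_0+r_1$, where
\[
r_0(u)=1-e^{-\sigma_0-u\sigma_1},\qquad r_1(u)=e^{-\sigma_0-u\sigma_1}\kappa(u).
\]

We have $|\sigma_1|\le\sigma_0\le c\delta$, so $|r_0|,|r_0'|\le c\delta$ on $[-1,1]$. Among the unit clauses outside $Z(F)$, a literal $a$ takes part in a contradiction only if some $b$ with $\bar b\in R(a)$ is present. This has probability at most $2w|R(a)|$. A union bound gives $\kappa\le c\chi$, and \eqref{RM} gives $|\kappa'|\le c\chi$. Hence $|r_1|,|r_1'|\le c\chi$.

The main term
\[
r_0(u)r_0(-u)=1+e^{-2\sigma_0}-2e^{-\sigma_0}\cosh(u\sigma_1)
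\]
is non-increasing for $u\ge0$. Therefore $\frac d{du}r(u)r(-u)\le c\chi(\delta+\chi)\le c'\chi\zeta$. Insert this in \eqref{deriv} and apply Lemma~\ref{reach}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $A$ and $\lambda<1$, and choose $\alpha>1$ with $\alpha\lambda^4<1$. Propositions \ref{quiet} and \ref{derivative} give, uniformly for $|s-n|\le An^{2/3}$,
\[
Q_s(1)\ge Q_s(\lambda)-c_A(1-\lambda)\ge Q_s(0)-c_A(1-\lambda)-o(1).
\]
Since $\lambda$ is arbitrary, $Q_s(1)\ge Q_s(0)-o(1)$. By Lemma~\ref{depois}, $P_m(0)-P_m(\frac12)\to0$ uniformly for $|m-n|\le An^{2/3}$.

By \cite{BBCKW}, for every $\eps>0$ we can choose $A$ so that, for large $n$, $P_m(\frac12)$ is above $1-\eps$ at the lower end of this range and below $\eps$ at the upper end. (That paper samples distinct clauses. This makes no difference, since our formula has $O(1)$ repeated clauses in expectation.) Monotonicity in $m$ now gives $P_m(0)\ge P_m(\frac12)-o(1)$ uniformly over all $m$. Finally, Lemma~\ref{reverse} gives
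\[
P_m(0)-o(1)\le P_m(p)\le P_m(\tfrac12)+o(1)
\]
uniformly in $p$ and $m$.
\end{proof}

\end{document}
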